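\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\abs}[1]{\left|#1\right|}

\begin{document}

\title{Linear-Space Approximate Distance Oracles for\\
Planar Graphs by Binary Search}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An approximate distance oracle stores a graph so that distances can be
estimated quickly to within a factor $1+\epsilon$. Kawarabayashi, Klein, and
Sommer (ICALP'11) proved that every undirected planar graph has such an oracle
with space $O(n)$, query time $O(\epsilon^{-2}\lg^2n)$, and preprocessing time
$O(n\lg^2n)$, with constants independent of $\epsilon$. Their preprocessing
replays the pivots of a multiple-source shortest-path algorithm in an augmented
dynamic tree.

We give a simpler proof of the same bounds. We place each connection where a
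monotone function crosses a fixed threshold, so binary search finds it. We lay
all separator paths on one line, so a query only has to merge two sorted lists.

No pivots or dynamic trees are used, even inside cited results. The proof is
deterministic and relies on planar separators, $r$--divisions, and linear-time
single-source shortest paths.
\end{abstract}

\section{Introduction}

A {\em $(1+\epsilon)$--approximate distance oracle} answers a query $(s,t)$ with
a number between $\dist(s,t)$ and $(1+\epsilon)\,\dist(s,t)$. Constructions are
compared by
\begin{itemize}
\item the {\em preprocessing time}, which is spent once,
\item the {\em space}, which is the number of words kept afterwards, and
\item the {\em query time}, which is spent on each pair $(s,t)$.
\end{itemize}

\paragraph{Linear space}
Thorup~\cite{Tho04} and Klein~\cite{Kle02} equip each node of an undirected
planar graph with $O(\epsilon^{-1}\lg n)$ {\em connections} to shortest-path
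separators. Kawarabayashi, Klein, and Sommer~\cite{KKS11} keep connections only
for the boundary nodes of an $r$--division, which brings the space down to $O(n)$.

\paragraph{Preprocessing time}
The hard part of their theorem is to find these connections in time
$O(n\lg^2n)$ for every $\epsilon$. They move the root of a shortest-path tree
along each separator path, one pivot at a time. A dynamic tree with subtree
updates and searches tracks the error at every node and reports when a new
connection is due. An invariant shows that the connections suffice, and a
potential function bounds their number.

\subsection*{Our contribution}

We reprove the main theorem of~\cite{KKS11} (Theorem~\ref{thm:main}). We keep
the design of their oracle and replace the preprocessing algorithm.

\paragraph{Connections}
The errors need not be tracked. The connections of a node can be defined
independently of each other, as the places where one monotone function passes
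equally spaced thresholds. Their number is then bounded by definition, and a
single identity shows both that they suffice and that binary search finds them
(Lemma~\ref{lem:portals}). Since only $O(n)$ connections are stored, we can
afford $O(\lg^2n)$ time for each.

\paragraph{Distances}
Binary search asks for distances only, so any multiple-source shortest-path
(MSSP) structure will do. For a reader who grants MSSP, as~\cite{KKS11} does,
the proof ends with Section~\ref{sec:prepro}. Because no pivots are needed, we
can also remove this citation: Section~\ref{sec:mssp} proves the required case,
by a short version of the recursion of Das et al.~\cite{DKPW22}.

\paragraph{Summary}
Table~\ref{tab:compare} compares the two proofs. We treat the planar theorem
only, not the extensions in~\cite{KKS11} to other graph classes.

\begin{table}[h!]
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Step & \cite{KKS11} & This paper\\
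\hline\hline
Choice of connections & two sweeps over the pivots & binary search\\
Supporting structure & augmented dynamic tree & none\\
Analysis & invariant and potential & identity~(\ref{eq:identity})\\
Distances from a path & pivoting MSSP (cited) & bisection (proved here)\\
Query & one list per separator path & one list per region\\
\hline
\end{tabular}
\end{center}
\caption{Where the proofs differ. Both use
Lemmas~\ref{lem:sep}--\ref{lem:sssp}.\label{tab:compare}}
\end{table}

\section{Previous work on planar distance oracles}

\paragraph{Approximate oracles}
Table~\ref{tab:previous} lists the closest bounds; other tradeoffs appear
in~\cite{KST13,Wul16}. For fixed $\epsilon$, Le and Wulff-Nilsen~\cite{LW21}
achieve linear space and constant query time. None of these later results
implies Theorem~\ref{thm:main}, in which neither space nor preprocessing time
depends on $\epsilon$. Thorup's method for computing connections, and the recent
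treatment in~\cite{SPD26}, spend a factor $\epsilon^{-1}$ on every node of the
graph.

\begin{table}[h!]
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Preprocessing & Space & Query & Reference\\
\hline\hline
$O(n\epsilon^{-2}\lg^3n)$ & $O(n\epsilon^{-1}\lg n)$ & $O(\epsilon^{-1})$ & \cite{Tho04}\\
$O(n\epsilon^{-3}\lg^6n)$ & $O(n\epsilon^{-2})$ & $O(\epsilon^{-2})$ & \cite{LW21}\\
$O(n\lg^2n)$ & $O(n)$ & $O(\epsilon^{-2}\lg^2n)$ & \cite{KKS11}, Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\end{center}
\caption{Oracles of stretch $1+\epsilon$ for undirected planar graphs.
\label{tab:previous}}
\end{table}

\paragraph{Multiple-source shortest paths}
Klein~\cite{Kle05} introduced the pivoting algorithm and first used it to compute
connections. Cabello and Chambers~\cite{CC07} gave a variant, and
Klein~\cite{Kle26} recently simplified the original analysis. These algorithms
use dynamic trees. Das et al.~\cite{DKPW22} avoid them by divide and conquer.
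Klein~\cite{Kle26} lists~\cite{KKS11} among the applications in which their
algorithm can replace his, without describing how. It produces no pivot
sequence, so the connections have to be chosen differently, and
Lemma~\ref{lem:portals} does this.

\paragraph{Ideas we borrow}
The separator recursion, the covering condition~(\ref{eq:cover}), and the merging
of sorted connections come from~\cite{Tho04,Kle02}. The use of an $r$--division
comes from~\cite{KKS11}. Our monotone function is, up to sign and an additive
constant, the potential that~\cite{Tho04,KKS11} use to count connections; we use
it to define and locate them. Sommer~\cite{Som11} also queries an MSSP structure
for distances to portals, in order to store them implicitly. In
Section~\ref{sec:mssp}, the contraction scheme and the orientation test are those
of~\cite{DKPW22}. We analyze them through the plane tree of paths into a node, a
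known device~\cite{Kle26,TDP26}, and do not assume unique shortest paths.

\section{Linear-space oracle for planar graphs}
\label{sec:oracle}

Graphs are simple, a number occupies one word, and arithmetic takes unit time.
All hidden constants are absolute. The following theorem is due to
Kawarabayashi, Klein, and Sommer.

\begin{theorem}\label{thm:main}
Let $G$ be an undirected planar graph with $n$ nodes and non-negative edge
lengths, and let $0<\epsilon\le1$. In time $O(n\lg^2n)$ one can build a
$(1+\epsilon)$--approximate distance oracle for $G$ that occupies $O(n)$ words
and answers a query in time $O(\epsilon^{-2}\lg^2n)$.
\end{theorem}

\subsection{Review of standard tools}

Apart from linear-time planar embedding~\cite{HT74}, we use three results.

\begin{lemma}[Lipton and Tarjan~\cite{LT79}]\label{lem:sep}
Given a planar graph with a rooted spanning tree, one can find in linear time two
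tree paths from the root such that deleting their nodes leaves no component with
more than two thirds of the nodes.
\end{lemma}

\begin{lemma}[Frederickson~\cite{Fre87}]\label{lem:div}
Given an $n$--node planar graph of maximum degree three and $1\le r\le n$, one
can partition its edges in time $O(n\lg n)$ into $O(n/r)$ {\em regions}, each
with $O(r)$ edges and $O(\sqrt r)$ {\em boundary nodes} (nodes shared with
another region). Such a partition is an {\em $r$--division}.
\end{lemma}

\begin{lemma}[Henzinger et al.~\cite{HKRS97}]\label{lem:sssp}
In a directed planar graph with non-negative lengths, the distances from one node
to all nodes can be computed in linear time.
\end{lemma}

\paragraph{Normalizing the input}
Treat each component separately. Contract the edges of length zero, dropping
loops and all but a shortest one of any parallel edges. A query for two merged
nodes returns~$0$. Let $\mu$ be the least remaining length. Embed the graph, and
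replace each node of degree above three by a path that has one node per incident
edge, in cyclic order. Give each of the fewer than $6n$ new edges length
$\epsilon\mu/(6n)$. No distance shrinks. A distance between distinct nodes grows
by at most $\epsilon\mu$, hence by a factor of at most $1+\epsilon$.

After dividing $\epsilon$ by three, we may therefore assume that {\em $G$ is
connected and embedded, with maximum degree three and positive lengths}. Put
$\ell=\lceil\epsilon^{-1}\lg n\rceil$. We also assume $\ell^2\le n$, since
otherwise Lemma~\ref{lem:sssp} answers a query in time $O(\ell^2)$.

\subsection{The oracle}

A {\em connection} is a pair of numbers $(x,y)$. It records a position $x$ on a
line that carries all separator paths, and the length $y$ of a path to that
position. Section~\ref{sec:prepro} proves the following.

\begin{lemma}\label{lem:conn}
Given a set $B$ of nodes, one can compute in time $O((n+\abs B\ell)\lg^2n)$ a set
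$C(b)$ of $O(\ell)$ connections for each $b\in B$, such that for all $b,b'\in B$,
\[
\dist_G(b,b')\;\le
\min_{(x,y)\in C(b),\ (x',y')\in C(b')}\bigl(y+\abs{x-x'}+y'\bigr)
\;\le\;(1+\epsilon)\,\dist_G(b,b').
\]
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:main}]
Compute an $r$--division for $r=\ell^2$, and apply Lemma~\ref{lem:conn} to the
set $B$ of its $O(n/\ell)$ boundary nodes. For each node $v$, store one region
$R_v$ that contains it. Store each region $R$ together with the list $L_R$ of all
triples $(x,y,b)$ with $b\in B\cap R$ and $(x,y)\in C(b)$, sorted by~$x$. There
are $O(n/\ell^2)$ regions, and each takes $O(\ell^2)$ words with its list. So the
space is $O(n)$ and the preprocessing time is $O(n\lg^2n)$.

\smallskip\noindent{\em Query algorithm.}
Given $s$ and $t$, compute the distances from $s$ in $R_s$ and from $t$ in $R_t$.
Return the minimum of
\begin{equation}\label{eq:query}
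\underbrace{\dist_{R_s}(s,b)+y}_{\alpha}\;+\;\abs{x-x'}\;+\;
\underbrace{y'+\dist_{R_t}(b',t)}_{\alpha'}
\end{equation}
over $(x,y,b)\in L_{R_s}$ and $(x',y',b')\in L_{R_t}$, or return
$\dist_{R_s}(s,t)$ if $R_s=R_t$ and this is smaller. The terms with $x\le x'$
equal $(\alpha-x)+(\alpha'+x')$. We minimize them by merging the two lists while
remembering the least $\alpha-x$ seen so far. The terms with $x'\le x$ are
symmetric. With Lemma~\ref{lem:sssp}, the query takes time $O(\ell^2)$.

\smallskip\noindent{\em Stretch.}
By Lemma~\ref{lem:conn}, the answer is at least $\dist_G(s,t)$. Let $Q$ be a
shortest $s$-to-$t$ path. It can change regions only at nodes of $B$. If $Q$
avoids $B$, then it lies in $R_s=R_t$ and the answer is exact. Otherwise let $b$
and $b'$ be its first and last nodes in $B$. The part of $Q$ up to $b$ lies in
$R_s$, and the part from $b'$ on lies in $R_t$. By Lemma~\ref{lem:conn}, some
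term~(\ref{eq:query}) is at most $1+\epsilon$ times the length of $Q$.
\qed
\end{proof}

\section{Preprocessing algorithm}
\label{sec:prepro}

In the next two subsections, $H$ is a connected subgraph of $G$ with $N$ nodes,
and $P=p_0\ldots p_k$ is a shortest path in $H$. Distances along $P$ are
differences of prefix sums, so they are available in constant time.

\subsection{Finding connections by binary search}

\begin{lemma}\label{lem:portals}
Given a node $v$ of $H$ and a node $p_m$ of $P$ nearest to it, one can select
$O(\epsilon^{-1})$ nodes of $P$, the {\em portals} of $v$, such that for every
$i$ some portal $p_j$ satisfies
\begin{equation}\label{eq:cover}
\dist_H(v,p_j)+\dist_H(p_j,p_i)\le(1+\epsilon)\,\dist_H(v,p_i).
\end{equation}
The work consists of $O(\epsilon^{-1}\lg n)$ evaluations of distances from $v$ to
nodes of $P$.
\end{lemma}

\begin{proof}
Let $\delta=\dist_H(v,p_m)$, and let
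\[
g(i)=\delta+\dist_H(p_m,p_i)-\dist_H(v,p_i)
\]
be the detour incurred by going to $p_i$ through $p_m$. By the triangle
inequality, $0\le g(i)\le2\delta$. Since $P$ is a shortest path, every $j$
between $m$ and $i$ satisfies
\begin{equation}\label{eq:identity}
g(i)-g(j)=\dist_H(v,p_j)+\dist_H(p_j,p_i)-\dist_H(v,p_i).
\end{equation}
The right side is non-negative, so $g$ is nondecreasing in both directions away
from $m$. For each direction and each $h=0,1,\ldots,\lfloor2/\epsilon\rfloor$,
use binary search to find the first $j$, starting at $m$, with
$g(j)\ge h\epsilon\delta$. If there is one, make $p_j$ a portal.

Given $i$, take the largest $h$ in this range with $h\epsilon\delta\le g(i)$.
Then $g(i)\le(h+1)\epsilon\delta$. The portal $p_j$ found for $h$ in the
direction of $i$ lies between $p_m$ and $p_i$, and
$g(i)-g(j)\le\epsilon\delta\le\epsilon\,\dist_H(v,p_i)$.
By~(\ref{eq:identity}), this is~(\ref{eq:cover}).
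\qed
\end{proof}

\subsection{Evaluating the distances}

The next lemma is a special case of the MSSP theorem~\cite{Kle05,DKPW22}. We
prove it in Section~\ref{sec:mssp}.

\begin{lemma}\label{lem:mssp}
Let $K$ be a connected subgraph of $G$ with at most $N$ nodes, and let
$p_0,\ldots,p_k$ be distinct nodes met in this order by a walk around a face of
$K$. After $O(N\lg n)$ preprocessing time, any distance $\dist_K(p_i,v)$ can be
reported in time $O(\lg n)$.
\end{lemma}

\begin{corollary}\label{cor:path}
The same bounds hold for the distances $\dist_H(p_i,v)$ from the shortest path
$P$.
\end{corollary}

\begin{proof}
Obtain $H_1$ from $H$ by deleting the edges that leave an inner node of $P$ on
the left, and $H_2$ by deleting those that leave one on the right. In each graph
one side of $P$ borders a single face, so Lemma~\ref{lem:mssp} applies to the
component containing $P$. Some shortest $p_i$-to-$v$ path in $H$ follows $P$ and
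never returns after leaving it. This path survives in $H_1$ or in $H_2$, so the
smaller of the two distances is the correct one.
\qed
\end{proof}

\subsection{The recursion}

\begin{proof}[of Lemma~\ref{lem:conn}]
Let $W$ be the total length of the edges of $G$. We call {\sc Connect}$(G)$.
\begin{tabbing}
{\sc Connect}$(H)$:\\
\qquad\= apply Lemma~\ref{lem:sep} to a shortest-path tree of $H$, obtaining a
separator $S$\\
\> split $S$ into at most two disjoint shortest paths of $H$\\
\> for each of these paths $P$,\\
\>\qquad\= lay $P$ isometrically on the real line, at distance $W$ beyond all
earlier paths\\
\>\> {\em comment:} $x(p)$ denotes the position given to a node $p$\\
\>\> find the nearest node of $P$ for all nodes of $H$, by one Dijkstra search
from $P$\\
\>\> build the structure of Corollary~\ref{cor:path}\\
\>\> for each $b\in B\cap H$ and each portal $p$ of $b$ on $P$
(Lemma~\ref{lem:portals}),\\
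\>\>\qquad add $(x(p),\dist_H(b,p))$ to $C(b)$\\
\> for each component $H'$ of $H-S$, call {\sc Connect}$(H')$
\end{tabbing}
The recursion has $O(\lg n)$ levels, and the graphs on one level are disjoint. On
each level, a node of $B$ receives $O(\epsilon^{-1})$ connections at a cost of
$O(\epsilon^{-1}\lg^2n)$, and all other work takes time $O(n\lg n)$. This gives
the size and time bounds.

Any two nodes satisfy $\abs{x(p)-x(p')}\ge\dist_G(p,p')$: either they lie on the
same separator path, or their positions differ by at least $W$. Also
$\dist_H\ge\dist_G$. The lower bound follows.

For the upper bound, let $Q$ be a shortest $b$-to-$b'$ path in $G$. As long as
the separator misses $Q$, the path stays within one component. So there is a call
in which $H$ contains $Q$ and a separator path $P$ meets $Q$, say in $q$. Let $p$
and $p'$ be portals of $b$ and $b'$ that satisfy~(\ref{eq:cover}) for $q$. Since
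$\abs{x(p)-x(p')}\le\dist_H(p,q)+\dist_H(q,p')$,
\begin{align*}
\dist_H(b,p)+\abs{x(p)-x(p')}+\dist_H(p',b')
&\le(1+\epsilon)\bigl(\dist_H(b,q)+\dist_H(q,b')\bigr)\\
&=(1+\epsilon)\,\dist_G(b,b').
\end{align*}
\qed
\end{proof}

The structures of Corollary~\ref{cor:path} use $O(n\lg n)$ words of temporary
storage. They are not part of the oracle.

\section{Distances from the nodes of a face}
\label{sec:mssp}

We prove Lemma~\ref{lem:mssp}. For $k=0$ one search suffices, so let $k\ge1$.
Replace each edge of $K$ by two opposite arcs. Inside the given face, attach a
new {\em source} $z_i$ to each $p_i$ by an arc $z_ip_i$ of length zero. Making
this face the outer one, and reflecting the drawing if necessary, we may assume
that $z_0,\ldots,z_k$ lie counterclockwise on a circle around the graph. Below,
$v$ always denotes an original node. At most four arcs enter it.

Number the arcs. Let $e_i(v)$ be the lowest-numbered arc that ends a shortest
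$z_i$-to-$v$ path. As the original lengths are positive, following these arcs
backwards from $v$ traces a shortest $z_i$-to-$v$ path $Q_i(v)$.

\subsection{The paths into one node}

\begin{lemma}\label{lem:runs}
For each $v$, the paths $Q_i(v)$ form a tree. The indices $0,\ldots,k$ split into
at most five intervals, the {\em runs} of $v$, such that $a<c$ lie in the same
run if and only if
\begin{enumerate}
\item[(i)] $e_a(v)=e_c(v)$, and
\item[(ii)] at the node $w$ where $Q_a(v)$ and $Q_c(v)$ merge, the arc on which
they leave, $e_a(w)$, and $e_c(w)$ are in counterclockwise order.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $Q_a(v)$ and $Q_c(v)$ share a node $u\ne v$. Exchanging their parts after
$u$ yields shortest paths again, so $e_a(v)=e_c(v)$ by the choice of the lowest
number. Repeating this at the tail of that arc shows that the paths agree from
$u$ on. Hence the union of all $Q_i(v)$ is a tree with root $v$, whose leaves are
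the sources.

Walk counterclockwise around this plane tree, starting at $v$. The walk meets the
sources in their order on the circle, say $j,j+1,\ldots,k,0,\ldots,j-1$. Each of
the at most four branches at $v$ contributes a contiguous part of this list. Cut
the list between branches, and also between $k$ and $0$. The pieces are the runs.
Indices $a<c$ lie in one piece exactly when they belong to the same branch, which
is~(i), and the walk meets $z_a$ before $z_c$, which is then~(ii).
\qed
\end{proof}

\subsection{Contracting settled nodes}

Let $I=[a,c]$ be an interval of indices with $a<c$. Call $v$ {\em settled} on $I$
if $I$ lies within one run of $v$, and {\em active} otherwise. A settled node has
the same arc $e_i(v)$ for all $i\in I$, and the tail of this arc is not a source.
These arcs form a forest $F_I$ whose roots are the active nodes. Let $\rho_I(v)$
be the root of the tree containing $v$, and let $\lambda_I(v)$ be the length of
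the tree path from that root to $v$. Then
\begin{equation}\label{eq:offset}
\dist(z_i,v)=\dist(z_i,\rho_I(v))+\lambda_I(v)\qquad\text{for all }i\in I.
\end{equation}

Define $K_I$ as follows. Delete the sources outside $I$ and all arcs outside
$F_I$ that enter settled nodes. Then contract each tree of $F_I$ into its root,
adding $\lambda_I(u)$ to the length of every remaining arc with tail $u$ in the
tree. Arcs keep their numbers. The graph $K_I$ is planar, and it has at most four
arcs per active node.

Each arc of $K_I$ stands for a walk of the same length in $K$, and we store the
first arc of that walk with it. For $i\in I$ and active $v$, the path $Q_i(v)$ is
a concatenation of such walks. So the distance from $z_i$ to $v$ is the same in
$K_I$ as in $K$. By~(\ref{eq:offset}), the same arcs end shortest paths to $v$,
so $e_i(v)$ is unchanged as well.

\begin{lemma}\label{lem:step}
Let $J=[a,c]\subseteq I$ with $a<c$. Given $K_I$, one can compute $K_J$, and the
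values $\rho_J(v)$ and $\lambda_J(v)$ for the nodes $v$ of $K_I$, in time linear
in the size of $K_I$. The same holds with $K$ in place of $K_I$.
\end{lemma}

\begin{proof}
A node settled on $I$ is settled on $J$, so $F_I\subseteq F_J$. It remains to
decide which nodes of $K_I$ are settled on $J$, and to contract those too.
Searches from $z_a$ and $z_c$ (Lemma~\ref{lem:sssp}) give $e_a(v)$ and $e_c(v)$
for all $v$ in $K_I$, which decides~(i). The arcs $e_a(v)=e_c(v)$ form a forest
in $K_I$. For a non-root $v$ of this forest, the node $w$ of~(ii) is its root,
because $w$ is the last node of $Q_a(v)$ with $e_a(w)\ne e_c(w)$. The arc on
which the two paths leave $w$ is stored with the first arc of the forest path
from $w$ to $v$. So one traversal of the forest decides~(ii) for all nodes, using
the embedding of $K$. A second traversal computes $\rho_J$, $\lambda_J$, and the
new first arcs.
\qed
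\end{proof}

\subsection{Bisecting the sources}

\begin{proof}[of Lemma~\ref{lem:mssp}]
Starting from $[0,k]$, split each interval $[a,c]$ with $c>a+1$ into $[a,m]$ and
$[m,c]$, where $m=\lfloor(a+c)/2\rfloor$. Build the graphs $K_I$ from the top
down with Lemma~\ref{lem:step}. Keep the values $\rho_I$ and $\lambda_I$ and the
distances from the two end sources of $I$.

Intervals on one level share only endpoints, and a node has at most five runs, so
it is active on at most four of these intervals. The graphs on one level thus
have total size $O(N)$. There are $O(\lg n)$ levels, so the time is $O(N\lg n)$.

To report $\dist_K(p_i,v)=\dist(z_i,v)$, descend from $[0,k]$ through intervals
containing $i$. At each interval $I$, add $\lambda_I(v)$ to a running sum and
replace $v$ by $\rho_I(v)$. In the last interval $i$ is an endpoint, and we add
the stored distance from $z_i$ to $v$. By~(\ref{eq:offset}) the sum is the
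required distance, and the descent takes time $O(\lg n)$.
\qed
\end{proof}

\begin{thebibliography}{DKPW22}

\bibitem[CC07]{CC07}
S.~Cabello and E.~W. Chambers.
Multiple source shortest paths in a genus $g$ graph.
In {\em SODA}, pages 89--97, 2007.

\bibitem[DKPW22]{DKPW22}
D.~Das, E.~Kipouridis, M.~Probst Gutenberg, and C.~Wulff-Nilsen.
A simple algorithm for multiple-source shortest paths in planar digraphs.
In {\em SOSA}, 2022. arXiv:2111.07360.

\bibitem[Fre87]{Fre87}
G.~N. Frederickson.
Fast algorithms for shortest paths in planar graphs, with applications.
{\em SIAM J. Comput.}, 16(6):1004--1022, 1987.

\bibitem[HKRS97]{HKRS97}
M.~R. Henzinger, P.~N. Klein, S.~Rao, and S.~Subramanian.
Faster shortest-path algorithms for planar graphs.
{\em J. Comput. Syst. Sci.}, 55(1):3--23, 1997.

\bibitem[HT74]{HT74}
J.~Hopcroft and R.~E. Tarjan.
Efficient planarity testing.
{\em J. ACM}, 21(4):549--568, 1974.

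\bibitem[KKS11]{KKS11}
K.~Kawarabayashi, P.~N. Klein, and C.~Sommer.
Linear-space approximate distance oracles for planar, bounded-genus, and
minor-free graphs.
In {\em ICALP}, 2011. arXiv:1104.5214.

\bibitem[Kle02]{Kle02}
P.~N. Klein.
Preprocessing an undirected planar network to enable fast approximate distance
queries.
In {\em SODA}, 2002.

\bibitem[Kle05]{Kle05}
P.~N. Klein.
Multiple-source shortest paths in planar graphs.
In {\em SODA}, pages 146--155, 2005.

\bibitem[Kle26]{Kle26}
P.~N. Klein.
Simple analysis of an algorithm for multiple-source shortest paths in planar
graphs.
arXiv:2610.02371, 2026.

\bibitem[KST13]{KST13}
K.~Kawarabayashi, C.~Sommer, and M.~Thorup.
More compact oracles for approximate distances in undirected planar graphs.
In {\em SODA}, 2013.

\bibitem[LT79]{LT79}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
{\em SIAM J. Appl. Math.}, 36(2):177--189, 1979.

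\bibitem[LW21]{LW21}
H.~Le and C.~Wulff-Nilsen.
Optimal approximate distance oracle for planar graphs.
In {\em FOCS}, 2021. arXiv:2111.03560.

\bibitem[Som11]{Som11}
C.~Sommer.
More compact oracles for approximate distances in planar graphs.
arXiv:1109.2641, 2011.

\bibitem[SPD26]{SPD26}
Polylogarithmic shortest path decompositions for minor-free graphs in
near-linear time.
arXiv:2612.36862, 2026.

\bibitem[TDP26]{TDP26}
Two disjoint shortest paths in planar digraphs.
arXiv:2612.09589, 2026.

\bibitem[Tho04]{Tho04}
M.~Thorup.
Compact oracles for reachability and approximate distances in planar digraphs.
{\em J. ACM}, 51(6):993--1024, 2004.

\bibitem[Wul16]{Wul16}
C.~Wulff-Nilsen.
Approximate distance oracles for planar graphs with improved query time-space
tradeoff.
In {\em SODA}, 2016. arXiv:1601.00839.

\end{thebibliography}

\end{document}
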